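\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
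\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Descending chains of derived categories]{From fully faithful functors\\ to descending chain conditions\\ via spectra of Fourier--Mukai kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no infinite strictly descending chain of derived categories of smooth projective varieties of general type, in any dimension and any characteristic. In characteristic zero, the same holds for varieties whose Kodaira dimension is at least the dimension minus one. This establishes Kuznetsov's Noetherian conjecture for these chains. The main step is a numerical criterion: a fully faithful functor from the derived category of a variety of general type to that of a variety of the same dimension is an equivalence if and only if the two varieties have the same Betti numbers. The proof studies the eigenvalues of the natural map from the right adjoint to the left adjoint.

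As applications, we obtain a Cantor--Bernstein theorem for derived categories and a categorical minimality property of smooth minimal models.
\end{abstract}
\maketitle

\section{Introduction}
Bondal and Orlov \cite{BO} proposed to view the minimal model program as a process which makes the bounded derived category $\cD^b(X)$ smaller and smaller. Kawamata's DK hypothesis \cite{Kaw02,Kaw17} makes this more precise: inequalities between canonical divisors should correspond to fully faithful functors. The categorical counterpart of termination is then the following:

\smallskip
{\bf Question:} {\it Does every descending chain $\cD^b(X_1)\supseteq\cD^b(X_2)\supseteq\cdots$ of derived categories of smooth projective varieties stabilize?}
\smallskip

The inclusions are arbitrary exact fully faithful functors. They are not assumed to come from birational maps. In this article we answer the question affirmatively for varieties of general type and, in characteristic zero, also for the next Kodaira dimension.

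\subsection*{Chains and phantoms}
Kuznetsov \cite[\S9]{Kuz} observed that all chains of admissible subcategories would stabilize if every nonzero admissible subcategory had nonzero Hochschild homology. The stabilization statement is known as the {\em Noetherian conjecture}. The nonvanishing statement turned out to be false. There are {\em phantom} subcategories, invisible to Hochschild homology and to the Grothendieck group; see \cite{BBKS,GO,Krah}. The first examples occur precisely on varieties of general type. Hence, additive invariants alone do not answer our question.

Two general results are relevant. Olander \cite{Olander} proved that a fully faithful functor $\cD^b(X)\to\cD^b(Y)$ forces $\dim X\le\dim Y$. So the dimension stabilizes along a chain. Kawamata \cite{Kaw02} proved that derived {\em equivalent} complex varieties of general type are K-equivalent. His proof starts from the fact that an equivalence commutes with Serre functors, which fails for a proper embedding.

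\subsection*{More precise questions}
Let $\Phi:\cD^b(X)\to\cD^b(Y)$ be a fully faithful functor between varieties of the same dimension.

\smallskip
{\bf Question A:} {\it Does the image of $\Phi$ contain the general point of $Y$?}

\smallskip
{\bf Question B:} {\it Is there a discrete invariant which is strictly smaller for $X$ than for $Y$ unless $\Phi$ is an equivalence?}
\smallskip

Kawatani and Okawa \cite{KO} constrain the supports of semi-orthogonal components by means of sections of the canonical bundle; see Pirozhkov \cite{Pir} for further constraints. For Question A we will only need a section of a {\em power} of the canonical bundle.

\subsection*{The spectrum of an embedding}
The kernels of the two adjoints of $\Phi$ differ by the line bundle $\omega_X^{-1}\boxtimes\omega_Y$. The natural map between them is therefore a twisted endomorphism. As in the theory of spectral curves \cite{BNR}, its eigenvalues form a scheme which is finite over $X\times Y$. We show that the eigenvalues are not all zero. We then show that $\Phi$ is an equivalence as soon as there is a complete family of nonzero eigenvalues covering both $X$ and $Y$. For $X$ of general type, such a family fails to exist only if the canonical divisor drops, and this changes the Betti numbers.

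\section{Statement of results}
We work over an algebraically closed field $k$. A {\em variety} is smooth, projective and connected, unless stated otherwise. It is {\em of general type} if its canonical bundle is big. Functors are exact and $k$-linear. Our answer to Question A is the following:

\begin{theorem}\label{thm:support}
Let $\Phi:\cD^b(X)\to\cD^b(Y)$ be fully faithful, with $\dim X=\dim Y$. Let $g$ be a nonzero section of $\omega_X^m$, with $m\ge1$, and put $X_g:=\{g\neq0\}$. Then every point $y$ of a dense open subset of $Y$ satisfies $\cO_y\simeq\Phi(Q_y)$, for an object $Q_y$ supported in $X_g$. In particular, the orthogonal complement of the image of $\Phi$ is supported on a proper closed subset of $Y$.
\end{theorem}

The last assertion can fail when $X$ has no pluricanonical forms. For example, pull back from $\bbP^2$ to a rational elliptic surface, and then apply a relative Fourier--Mukai transform \cite{Bri}. The sheaves $\cO_E(-1)$ on the exceptional sections become objects of nonzero rank.

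Let $f:X\dashrightarrow Y$ be a birational map, and $W$ the normalization of its graph, with projections $p$ and $q$. The identification of rational top forms defines a rational section $J_f$ of $q^*\omega_Y\otimes p^*\omega_X^{-1}$ on $W$. We write $K_X\le_fK_Y$ if $J_f$ is regular. We call $f$ a {\em K-equivalence} if moreover $J_f$ has no zeros. Put $\mathbf b(X):=(b_0(X),b_1(X),\ldots,b_{2\dim X}(X))$, where the $b_i$ are the $\ell$-adic Betti numbers. We order these vectors lexicographically. Our answer to Question B is the following:

\begin{theorem}\label{thm:criterion}
Let $\Phi:\cD^b(X)\to\cD^b(Y)$ be fully faithful, with $\dim X=\dim Y$ and $X$ of general type. Then there is a birational map $f:X\dashrightarrow Y$ such that $\Phi(\cO_x)$ is a shift of $\cO_{f(x)}$ for general $x$, and $K_X\le_fK_Y$. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is an equivalence;
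\item[(ii)] $f$ is a K-equivalence;
\item[(iii)] $\mathbf b(X)=\mathbf b(Y)$.
\end{itemize}
When they fail, we have $\mathbf b(X)<\mathbf b(Y)$.
\end{theorem}

We can now state our main result.

\begin{theorem}\label{thm:chains}
Let $\Phi_i:\cD^b(X_{i+1})\to\cD^b(X_i)$, $i\ge1$, be fully faithful functors. Assume one of the following:
\begin{itemize}
\item[(i)] every $X_i$ is of general type;
\item[(ii)] $k$ has characteristic zero and $\kappa(X_i)\ge\dim X_i-1$ for every $i$.
\end{itemize}
Then $\Phi_i$ is an equivalence for all $i\gg0$. Moreover, a strictly descending chain of derived categories of $n$-folds of general type has at most $\binom{b+n}{n}$ terms, where $b$ is the total Betti number of the first variety.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:chains} does not answer the opening question in full. It says nothing about smaller Kodaira dimensions, or about admissible subcategories which are not derived categories of varieties. Note also that we do not prove that the {\em total} Betti number drops along a proper embedding. The argument does not need to exclude phantom complements.
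\end{remark}

\section{Application I: Cantor--Bernstein for derived categories}
\begin{corollary}\label{cor:CB}
Let $X$ be of general type, or assume that $k$ has characteristic zero and that $\kappa(X)\ge\dim X-1$. Let $Y$ be any variety. Given fully faithful functors $\cD^b(X)\to\cD^b(Y)$ and $\cD^b(Y)\to\cD^b(X)$, both are equivalences.
\end{corollary}

\section{Application II: Minimal models}
Call a variety $Y$ of general type {\em categorically minimal} if every fully faithful functor $\cD^b(X)\to\cD^b(Y)$, with $X$ of general type and $\dim X=\dim Y$, is an equivalence.

\begin{corollary}\label{cor:minimal}
Let $Y$ be a variety of general type.
\begin{itemize}
\item[(i)] The category $\cD^b(Y)$ contains the derived category of a categorically minimal variety birational to $Y$.
\item[(ii)] If $\omega_Y$ is nef, then $Y$ is categorically minimal.
\end{itemize}
\end{corollary}

\section{Background on kernels and adjoints}\label{sec:background}
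Until the end of \S\ref{sec:proof-criterion}, we fix a fully faithful functor $\Phi:\cD^b(X)\to\cD^b(Y)$ with $\dim X=\dim Y=n$. We write $\cA$ for its essential image, $p$ and $q$ for the projections from $X\times Y$ to $X$ and $Y$, and
$$N:=q^*\omega_Y\otimes p^*\omega_X^{-1}.$$
Restrictions of complexes are always derived. We use Huybrechts \cite{Huy} as a general reference.

By Orlov's theorem \cite{Orlov}, together with \cite{BVdB}, the functor $\Phi$ has a Fourier--Mukai kernel $\cK$. Its right adjoint $R$ has kernel $\cE:=\cK^\vee\otimes p^*\omega_X[n]$, and its left adjoint $L$ has kernel $\cE\otimes N$; see \cite[Proposition~5.9]{Huy}. In particular, $\cA$ is admissible, and so it is closed under direct summands.

The units and counits of the two adjunctions are induced by morphisms of kernels; see \cite{CW,AL}. The unit $\Id\to R\Phi$ is invertible on all skyscraper sheaves, so it comes from an isomorphism of kernels. It follows that $\Phi$ remains fully faithful after any extension of $k$. Let $\eta:\Id\to\Phi L$ be the unit and $\epsilon:\Phi R\to\Id$ the counit. The composition $R\to R\Phi L\simeq L$ is induced by a morphism
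$$s:\cE\longrightarrow\cE\otimes N.$$
For $F\in\cD^b(Y)$, the resulting map $s_F:RF\to LF$ satisfies
\begin{equation}\label{eq:factor}
\Phi(s_F)=\epsilon_{\Phi LF}\circ\Phi R(\eta_F)=\eta_F\circ\epsilon_F.
\end{equation}
Hence, $s_F$ is invertible for $F\in\cA$. In particular, $s\neq0$.

Let $P_x$ and $Q_y$ be the restrictions of $\cE$ to $\{x\}\times Y$ and to $X\times\{y\}$. Let $s_x$ and $s_y$ be the corresponding restrictions of $s$. Thus $Q_y=R\cO_y$ and $s_y=s_{\cO_y}$. The condition $\cO_y\in\cA$ is open in $y$, since it says that the kernel of $\Cone(\epsilon)$ vanishes along $\{y\}\times Y$.

\begin{lemma}\label{lem:point}
Assume that $v\circ s_y$ is not nilpotent for some $v:L\cO_y\to R\cO_y$. Then $\cO_y\in\cA$. Consequently, $\Phi(Q_y)\simeq\cO_y$, $\End(Q_y)=k$, and $s_y$ is invertible.
\end{lemma}
\begin{proof}
By \eqref{eq:factor}, the map $\Phi(v)\circ\eta\circ\epsilon$ is not nilpotent. Hence the scalar $\epsilon\circ\Phi(v)\circ\eta\in\End(\cO_y)$ is nonzero. So $\cO_y$ is a direct summand of $\Phi L\cO_y$.
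\end{proof}

The kernel $\cE$ also defines a functor $\Psi:\cD^b(X)\to\cD^b(Y)$, with $\Psi(\cO_x)=P_x$. Grothendieck duality gives $\Psi(E)\simeq\Phi(E^\vee)^\vee$. Therefore $\Psi$ is fully faithful, and $\Ext^*(P_x,P_x)\simeq\Lambda^*T_xX$.

\begin{lemma}\label{lem:nonzero}
We have $s_x\neq0$ for general $x\in X$.
\end{lemma}
\begin{proof}
The fiber of $Rp_*R\cH om(\cE,\cE\otimes N)$ at $x$ has cohomology $\Ext^{n-i}(P_x,P_x)^\vee$ in degree $i$. This vanishes for $i<0$. So the complex is locally a complex of vector bundles in degrees $\ge0$. The nonzero class $s$ is then locally a nonzero section of the term of degree zero. Its value at $x$ represents $s_x$.
\end{proof}

\section{The spectrum}
Let $\pi:\mathrm{Tot}(N)\to X\times Y$ be the total space of $N$, and $w$ the tautological section of $\pi^*N$. Put
$$\widehat\cE:=\Cone\big(w-\pi^*s:\pi^*(\cE\otimes N^{-1})\longrightarrow\pi^*\cE\big).$$

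\begin{definition}
The {\em spectrum} of $\Phi$ is $\Sigma:=\Supp\widehat\cE$. We put $\Sigma^\circ:=\Sigma\cap\{w\ne0\}$. We still write $p$ and $q$ for the maps from $\Sigma$ to $X$ and $Y$, and we denote their fibers by $\Sigma_x$ and $\Sigma_y$.
\end{definition}

The points of $\Sigma$ over $z\in X\times Y$ are the eigenvalues of $s$ on the cohomology of the fiber of $\cE$ at $z$. In particular, $\pi(\Sigma)=\Supp\cE$.

Let $\cH$ be a cohomology sheaf of $\cE$, and trivialize $N$ locally. The map $w-s$ is injective on $\cH[w]$, with cokernel $\cH$. So the natural map $\cE\to\pi_*\widehat\cE$ is an isomorphism. By construction, it identifies $s$ with multiplication by $w$. The same holds after restriction to $\{x\}\times Y$ or to $X\times\{y\}$. Since the cohomology sheaves of $\pi_*\widehat\cE$ are coherent, $\Sigma$ is finite over $X\times Y$. In particular, $\Sigma$ is projective.

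\begin{proposition}\label{prop:dominant}
The set $p(\Sigma^\circ)$ is dense in $X$.
\end{proposition}
\begin{proof}
Suppose that it misses a dense open set $U$. Then $s$ acts nilpotently on every cohomology sheaf of $\cE|_{U\times Y}$. By Lemma~\ref{lem:nonzero}, we can choose $x\in U$ with $s_x\ne0$. Fix a basis of the fiber of $\omega_X$ at $x$, and a generator $\tau$ of $\Ext^n(\cO_x,\cO_x)$.

For $\cF\in\cD^b(U\times Y)$, write $\cF_x=Rq_*(\cF\otimes p^*\cO_x)$. The class $\tau$ induces a map $\theta_\cF:\cF_x\to\cF_x[n]$, natural in $\cF$. Given $t:\cF\to\cF\otimes N$, put
$$\tr(\cF,t):=\Tr\big(t_x[n]\circ\theta_\cF\big)\in k,$$
where $\Tr:\Hom(\cF_x,\cF_x\otimes\omega_Y[n])\to k$ is the Serre trace. The class $\theta_\cE=\Psi(\tau)$ spans $\Ext^n(P_x,P_x)$, and $s_x$ is a nonzero element of the Serre dual line. Hence
\begin{equation}\label{eq:trace}
\tr(\cE,s)\neq0.
\end{equation}

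Assume that $t=a\circ b$, with $b:\cF\to\cF'$ and $a:\cF'\to\cF\otimes N$. Put $t':=(b\otimes N)\circ a$. The naturality of $\theta$ and the cyclicity of the Serre trace give $\tr(\cF,t)=\tr(\cF',t')$.

We claim that $\tr(\cF,t)=0$ whenever all the maps $\cH^i(t)$ are nilpotent. We argue by induction on the sum of their nilpotency indices, the case $\cF=0$ being clear. Let $i$ be minimal with $\cH^i(\cF)\ne0$, and put $G:=\ker\cH^i(t)$. The composition of $G[-i]\to\cF$ with $t$ vanishes, because
$$\Hom(G[-i],\cF\otimes N)=\Hom(G,\cH^i(\cF)\otimes N).$$
So $t$ factors through $b:\cF\to\cF':=\Cone(G[-i]\to\cF)$. We have $\cH^i(\cF')=\cH^i(\cF)/G$, and the other cohomology sheaves are unchanged. Since $t'\circ b=(b\otimes N)\circ t$, the maps $\cH^j(t')$ are induced by the $\cH^j(t)$. The nilpotency index in degree $i$ has dropped by one. This proves the claim, which contradicts \eqref{eq:trace}.
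\end{proof}

\begin{lemma}\label{lem:split}
Let $z$ be a geometric point of $X$ or of $Y$. If $\Sigma^\circ_z$ has a complete connected component $C$, then $\Sigma_z=C$. If moreover $z=y$ is a closed point of $Y$, then $\cO_y\in\cA$.
\end{lemma}
\begin{proof}
After extending $k$, we may assume that $z$ is a closed point. The set $C$ is open and closed in $\Sigma_z$. So the restriction of $\widehat\cE$ over $z$ is a direct sum of two complexes, supported on $C$ and on $\Sigma_z\setminus C$. The section $w$ is invertible on the first one. Pushing forward by $\pi$, we obtain a decomposition of $P_x$ (resp.\ of $Q_y$) compatible with $s_x$ (resp.\ with $s_y$). The first summand is nonzero, and $s_z$ is invertible on it.

If $z=x\in X$, the second summand vanishes because $\End(P_x)=k$. If $z=y\in Y$, there is a map $v$ such that $v\circ s_y$ is the projection onto the first summand. Lemma~\ref{lem:point} then gives $\cO_y\in\cA$ and $\End(Q_y)=k$. So the second summand vanishes again.
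\end{proof}

\section{Proof of Theorem~\ref{thm:support}}
By Proposition~\ref{prop:dominant}, there is a point $(x,y,\lambda)\in\Sigma^\circ$ with $g(x)\neq0$. Trivialize $\omega_Y$ at $y$, so that $s_y$ maps $Q_y$ to $Q_y\otimes\omega_X^{-1}$. Consider the endomorphism $u:=g\circ s_y^m$ of $Q_y$. On the fiber at $x$ it has the nonzero eigenvalue $g(x)\lambda^m$. So it is not nilpotent, and Lemma~\ref{lem:point} gives $\Phi(Q_y)\simeq\cO_y$ and $\End(Q_y)=k$. Thus $u$ is invertible. Looking at its fibers, we see that $g$ has no zeros on $\Supp Q_y$.

The conditions $\cO_y\in\cA$ and $\Supp Q_y\subset X_g$ are both open in $y$. So they hold on a dense open set. Finally, an object orthogonal to $\cA$ vanishes near every $y$ with $\cO_y\in\cA$. \qed

\section{A criterion for equivalence}
The goal of this section is the following result. It makes no assumption on the Kodaira dimension.

\begin{proposition}\label{prop:equivalence}
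Assume that $\Sigma^\circ$ contains a complete subscheme $\Gamma$ with $p(\Gamma)=X$ and $q(\Gamma)=Y$. Then $\Phi$ is an equivalence.
\end{proposition}

The difficulty is that $w$ might have zeros on other components of $\Sigma$, lying over small subsets of $X$ and $Y$. We exclude this with the following invariant. In Definition~\ref{def:e} and in Lemmas~\ref{lem:diagonal} and~\ref{lem:e}, all schemes are integral and projective over $k$, but they may be singular.

\begin{definition}\label{def:e}
Let $H$ be a line bundle on $T$. We define $e(T,H)$ as the least dimension of a scheme $Z$ for which there are a surjection $h:T'\to T$, a morphism $\varphi:T'\to Z$, and a line bundle $M$ on $Z$, with $h^*H\simeq\varphi^*M$.
\end{definition}

Clearly $e(T,H)\le\dim T$. Given two surjections onto $T$, every irreducible component of their fiber product which dominates $T$ surjects onto both factors. This is because the generic fiber of the product is flat over the generic fiber of each factor. It follows that $e$ does not change under pull-back by a surjection.

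The proof of the next lemma uses the saturation argument familiar from Campana's construction of quotients \cite{Campana}.

\begin{lemma}\label{lem:diagonal}
Let $\varphi_1,\varphi_2:T\to Z$ be morphisms such that the image of $T$ in $Z\times Z$ contains the diagonal. Let $M$ be a line bundle on $Z$. Then a nonzero section of $\varphi_2^*M\otimes\varphi_1^*M^{-1}$ has no zeros.
\end{lemma}
\begin{proof}
Call a line bundle {\em weakly effective} if its pull-back by some surjection has a nonzero section. This property is stable under tensor products. It holds for a line bundle if and only if it holds for its pull-back by a given surjection. If a line bundle and its inverse are both weakly effective, then it is numerically trivial.

Put $\Lambda:=M^{-1}\boxtimes M$. Assume that a nonzero section as in the statement exists. Then $\Lambda$ is weakly effective on the image of $T$. Let $G\subset Z\times Z$ be maximal among the integral closed subschemes which contain this image and on which $\Lambda$ is weakly effective. Write $G_a$ for the fiber of the first projection over $a$. The generic fiber is irreducible and has a rational point, given by the diagonal. Hence, for a geometric generic point $a$ of $Z$, every irreducible component of $G_a$ contains $a$.

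Let $G'$ be an irreducible component of $\{(a,b,c):(a,b)\in G,\ (b,c)\in G\}$ which dominates the middle factor. It surjects onto both copies of $G$. So $\Lambda$ is weakly effective on $\mathrm{pr}_{13}(G')$. By the previous paragraph, $G'$ contains the points $(a,b,b)$ with $(a,b)\in G$. So $\mathrm{pr}_{13}(G')$ contains $G$, and by maximality it equals $G$.

Therefore $G_b\subset G_a$ for a geometric generic point $(a,b)$ of $G$. Both $G_a$ and $G_b$ are geometric generic fibers of $G\to Z$. They have the same pure dimension and the same number of irreducible components, so they are equal as sets. In particular $a\in G_b$. Thus $G$ is stable under the exchange of the two factors, which sends $\Lambda$ to $\Lambda^{-1}$. It follows that $\Lambda$ is numerically trivial on $G$, and hence on $T$. Finally, a nonzero section of a numerically trivial line bundle on $T$ has no zeros.
\end{proof}

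\begin{lemma}\label{lem:e}
Let $\rho:T\to B$ be a surjection. Let $H_T$ and $H_B$ be line bundles on $T$ and $B$ with $H_T\simeq\rho^*H_B(\pm D)$, where $D$ is a nonzero effective Cartier divisor. Assume that there is an integral closed subscheme $S\subset T$, disjoint from $D$, with $\rho(S)=B$. Then $e(T,H_T)>e(B,H_B)$.
\end{lemma}
\begin{proof}
Suppose not. The hypotheses are preserved if we replace $T$ by a scheme surjecting onto it, and $S$ by a suitable component of its preimage. So we may assume that $H_T=\varphi^*M$, where $\varphi:T\to Z$ and $\dim Z\le e(B,H_B)$. On $S$ we have $\rho^*H_B\simeq\varphi^*M$. Hence $\dim\varphi(S)\ge e(B,H_B)$, and so $\varphi(S)=Z$.

Let $T_1$ be an irreducible component of $S\times_BT$ containing the diagonal copy of $S$. It dominates $B$, so it surjects onto $T$. Let $\varphi_1,\varphi_2:T_1\to Z$ be the two projections composed with $\varphi$. The image of $T_1$ in $Z\times Z$ contains the diagonal. Moreover, $\varphi_2^*M\otimes\varphi_1^*M^{-1}$ is the pull-back of $\cO_T(\pm D)$. This contradicts Lemma~\ref{lem:diagonal}, applied to $M^{\pm1}$.
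\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Call an integral closed subscheme $T\subset\Sigma$ {\em degenerate} if $w|_T$ has a zero but does not vanish identically.

\smallskip
{\em Claim.} Let $T_0$ be degenerate, and put $B:=q(T_0)$. Then there are integral closed subschemes $S\subset T\subset\Sigma$ such that $q(S)=q(T)=B$, the scheme $T$ is degenerate, and $S\subset\Sigma^\circ$. The same holds with $p$ in place of $q$.
\smallskip

Let $y$ be a geometric generic point of $B$. Let $C$ be a connected component of $\Sigma_y^\circ$ which meets $\Gamma_y$. For an irreducible component $F$ of $C$, let $T_F$ be the closure of its image in $\Sigma$. Then $q(T_F)=B$. Moreover, either $T_F$ is degenerate or $T_F\subset\Sigma^\circ$.

At least one $T_F$ is degenerate. Indeed, if $C$ is not complete, then the closure of some $F$ in $\Sigma_y$ meets $\{w=0\}$. If $C$ is complete, then $C=\Sigma_y$ by Lemma~\ref{lem:split}, and so some $T_F$ contains $T_0$.

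Since $C$ is connected, there is a component $F$, with $T_F$ degenerate, which meets either $\Gamma_y$ or a component $F'$ with $T_{F'}\subset\Sigma^\circ$. Take $T:=T_F$. Take for $S$ the closure in $\Sigma$ of the image of a point of this intersection. It lies in $\Gamma$ or in $T_{F'}$, and hence in $\Sigma^\circ$. This proves the claim for $q$. The proof for $p$ is the same.

Now, $w$ is a section of $q^*\omega_Y\otimes p^*\omega_X^{-1}$. Applying Lemma~\ref{lem:e} to $S\subset T\to B$, we obtain
$$e(p(T),\omega_X)=e(T,p^*\omega_X)>e(q(T_0),\omega_Y).$$
Applying the claim for $p$ to $T$, we find in the same way a degenerate $T'$ with $e(q(T'),\omega_Y)>e(p(T),\omega_X)$. This can be repeated indefinitely. Since all these integers are at most $n$, there are no degenerate subschemes.

Consequently, each irreducible component of $\Sigma$ is contained in $\{w=0\}$ or disjoint from it. So $\Sigma^\circ$ is complete. For every $y\in Y$, the fiber $\Sigma_y^\circ$ is then complete, and it is nonempty since it contains $\Gamma_y$. Lemma~\ref{lem:split} gives $\cO_y\in\cA$. Hence $\cA^\perp=0$, and $\Phi$ is an equivalence.
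\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof-criterion}
The first lemma is a strict form of Batyrev's comparison of Betti numbers by integration over local fields \cite{Batyrev}; see also Wang \cite{Wang}. We give a proof which needs no resolution of singularities. The use of Betti numbers to prove termination goes back to \cite{KMM}.

\begin{lemma}\label{lem:betti}
Let $f:X\dashrightarrow Y$ be a birational map with $K_X\le_fK_Y$. If $f$ is a K-equivalence, then $\mathbf b(X)=\mathbf b(Y)$. Otherwise, $\mathbf b(X)<\mathbf b(Y)$.
\end{lemma}
\begin{proof}
Let $D$ be the divisor of $J_f$ on $W$. There are nonzero ideals $I_1,I_2\subset\cO_Y$ such that $I_2\cO_W$ is invertible and $I_1\cO_W=I_2\cO_W(-D)$. Indeed, $W$ is the blow-up of an ideal $I\subset\cO_Y$, and we can take $I_2=I^r$ and $I_1=q_*(I^r\cO_W(-D))$ for $r\gg0$.

Spread out all these data, and specialize to a general closed point of the base. This preserves the Betti numbers. So we may assume that the data are defined over a finite field. We do not need $W$ to remain normal.

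Let $\bbF_Q$ be a finite extension of this field, and put $F:=\bbF_Q((t))$. The canonical measures $\mu_X$ on $X(F)$ and $\mu_Y$ on $Y(F)$ have total masses $Q^{-n}\#X(\bbF_Q)$ and $Q^{-n}\#Y(\bbF_Q)$; see Weil \cite[\S2.2]{Weil}. Outside sets of measure zero, we can identify $X(F)$, $W(F)$ and $Y(F)$. By the definition of $J_f$, we have $\mu_X=Q^{-\ord_D}\mu_Y$. Hence
\begin{equation}\label{eq:count}
Q^{-n}\big(\#Y(\bbF_Q)-\#X(\bbF_Q)\big)=\int_{Y(F)}\big(1-Q^{-\ord_D}\big)\,d\mu_Y.
\end{equation}
If $D=0$, the zeta functions agree. By Deligne's theorem \cite{Deligne}, so do the Betti numbers.

Assume that $D\ne0$, and put $\Omega:=\{\ord_D>0\}$. The integral \eqref{eq:count} lies between $(1-Q^{-1})\mu_Y(\Omega)$ and $\mu_Y(\Omega)$. Up to measure zero, $\Omega$ is the disjoint union over $j\ge0$ of the sets $\{\ord I_2=j<\ord I_1\}$. The $j$th set is the preimage of a locally closed subscheme $C_j$ of the scheme of $j$-jets of $Y$. Some $C_j$ is nonempty, as one sees from a general curve in $W$ through a point of $D$. Let $a$ be the least codimension of the $C_j$.

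Since $I_2\neq0$, the codimension of the condition $\ord I_2\ge j$ tends to infinity with $j$. Choose $j_0$ for which it exceeds $a$. Enlarge the finite field so that the irreducible components of $C_0,\ldots,C_{j_0-1}$ are geometrically irreducible. The Lang--Weil estimates \cite{LW} then give $\mu_Y(\Omega)=(c+o(1))Q^{-a}$ as $Q\to\infty$, for an integer $c\ge1$. Therefore
$$\#Y(\bbF_Q)-\#X(\bbF_Q)=(c+o(1))\,Q^{n-a}.$$
A nonzero sum $\sum c_i\alpha_i^r$, with distinct $\alpha_i$ and nonzero $c_i$, is not $o(\max|\alpha_i|^r)$ as $r\to\infty$. So Deligne's theorem gives $b_i(X)=b_i(Y)$ for $i>2n-2a$, and $b_{2n-2a}(Y)=b_{2n-2a}(X)+c$. Poincar\'e duality now gives $\mathbf b(X)<\mathbf b(Y)$.
\end{proof}

The next proposition adapts Kawamata's comparison of canonical divisors on the support of a kernel \cite{Kaw02}.

\begin{proposition}\label{prop:birational}
Assume that $H^0(X,\omega_X^m)\ne0$ for some $m\ge1$. Let $f:X\dashrightarrow Y$ be a birational map whose graph is contained in $\Supp\cE$. Then $K_X\le_fK_Y$, and $\Phi$ is an equivalence if and only if $f$ is a K-equivalence. If $\Phi$ is not an equivalence, then $\mathbf b(X)<\mathbf b(Y)$.
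\end{proposition}
\begin{proof}
The morphism $\Sigma\times_{X\times Y}W\to W$ is finite and surjective. Let $W'$ be a reduced irreducible component which surjects onto $W$, and let $r$ be its degree. By Theorem~\ref{thm:support}, the map $s_y$ is invertible for general $y$. So $w$ does not vanish identically on $W'$. Since $W$ is normal, the norm of $w$ is a nonzero section $\sigma$ of $N^r$ on $W$. It has no zeros if and only if $w$ has no zeros on $W'$.

Write $\sigma^m=uJ_f^{rm}$, where $u$ is a rational function. Multiplication by $\sigma^m$ maps $H^0(X,\omega_X^{rm})$ into $H^0(W,q^*\omega_Y^{rm})=H^0(Y,\omega_Y^{rm})$. Multiplication by $J_f^{rm}$ identifies these two spaces, by the birational invariance of pluricanonical forms. So multiplication by $u$ preserves the nonzero finite-dimensional space $H^0(X,\omega_X^{rm})$. It has an eigenvector, and hence $u$ is constant. Thus $J_f$ is regular, with the same zeros as $\sigma$.

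If $\Phi$ is an equivalence, then $s$ is invertible and $\Sigma=\Sigma^\circ$. So $J_f$ has no zeros. Conversely, if $J_f$ has no zeros, then the image of $W'$ in $\Sigma$ satisfies the hypothesis of Proposition~\ref{prop:equivalence}. The last assertion follows from Lemma~\ref{lem:betti}.
\end{proof}

\begin{lemma}\label{lem:graph}
Assume that, for some $y\in Y$, we have $\cO_y\in\cA$ and $Q_y\simeq\cO_x[j]$. Then there is a birational map $f:X\dashrightarrow Y$, with graph contained in $\Supp\cE$, such that $\Phi(\cO_{x'})\simeq\cO_{f(x')}[-j]$ for general $x'$.
\end{lemma}
\begin{proof}
Over a neighborhood $V$ of $y$, the complex $\cE[-j]$ is a $V$-flat sheaf with fibers of length one; compare \cite[Lemma~3.31 and Corollary~6.14]{Huy}. So it is a line bundle on the graph of a morphism $h:V\to X$. Shrink $V$ so that all its skyscraper sheaves lie in $\cA$. The functor $R$ is fully faithful on $\cA$, so $h$ is injective on points.

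Suppose that $h$ contracts a subscheme $\xi\subset V$ of length two supported at one point. Then $R$ sends the indecomposable object $\cO_\xi\in\cA$ to a direct sum of two shifted skyscraper sheaves, which is impossible. So $h$ is \'etale and injective, hence an open immersion. Take $f:=h^{-1}$.
\end{proof}

We can now prove Theorem~\ref{thm:criterion}. Since $\omega_X$ is big, some nonzero pluricanonical form $g$ vanishes on an ample divisor. Then $X_g$ is affine. By Theorem~\ref{thm:support}, for general $y$ we have $\Phi(Q_y)\simeq\cO_y$, and $Q_y$ has finite support. The object $Q_y$ is simple and has no negative self-extensions. So it is a shifted skyscraper sheaf, by \cite[Lemma~4.5]{Huy}. Lemma~\ref{lem:graph} provides $f$. The remaining assertions follow from Proposition~\ref{prop:birational} and Lemma~\ref{lem:betti}. \qed

\section{Proof of Theorem~\ref{thm:chains}}
Suppose that infinitely many $\Phi_i$ are not equivalences. By Olander's theorem \cite{Olander}, the dimension of $X_i$ is eventually constant, equal to some $n\geq1$. Passing to a subsequence and composing functors, we may assume that all the $X_i$ have dimension $n$, and that no $\Phi_i$ is an equivalence. These properties persist in any further subsequence.

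In case (i), Theorem~\ref{thm:criterion} gives $\mathbf b(X_1)>\mathbf b(X_2)>\cdots$. This is impossible, since the lexicographic order on $\mathbb N^{2n+1}$ is a well-order. For the bound on the length, recall that the kernel of $R\Phi$ is the structure sheaf of the diagonal. So the cohomological transform of a fully faithful functor is split injective, and every variety in the chain has total Betti number at most $b$. By Poincar\'e duality, $\mathbf b(X_i)$ is determined by $(b_1,\ldots,b_n)$. There are $\binom{b+n}{n}$ such vectors with sum at most $b$.

In case (ii), only finitely many $X_i$ are of general type, by case (i). So we may assume that $\kappa(X_i)=n-1$ for all $i$. The generic fiber of each Iitaka fibration is then a curve of genus one.

\begin{lemma}\label{lem:elliptic}
Assume that $k$ has characteristic zero. Let $\Phi:\cD^b(X)\to\cD^b(Y)$ be fully faithful, where $X$ and $Y$ have dimension $n$ and Kodaira dimension $n-1$. Then the bases of the two Iitaka fibrations can be birationally identified with the same $B$, so that the following holds.
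\begin{itemize}
\item[(a)] For general $y$, the object $Q_y$ is supported on the fiber of $X$ over the image of $y$. These supports sweep out a dense subset of $X$.
\item[(b)] Put $K:=k(B)$. The generic fibers satisfy $X_K\simeq\Pic^{d'}(Y_K)$ for some $d'$.
\item[(c)] If $X_K\simeq Y_K$ over $K$, then $\Supp\cE$ contains the graph of a birational map.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $m$ such that $|mK_X|$ defines the Iitaka fibration. Let $X'\to X$ resolve its base locus, and be an isomorphism elsewhere. Write $mK_{X'}=M+F$ for the moving and fixed parts. A general fiber $C$ has $K_{X'}\cdot C=M\cdot C=0$. So it is disjoint from $F$, which contains the preimage of the base locus. Hence, for a suitable homogeneous polynomial $g$ in the $m$-canonical forms, the Iitaka fibration restricts to a smooth projective genus one fibration $X_g\to B$, with $B$ smooth and affine. Let $V\subset Y$ be the open set given by Theorem~\ref{thm:support} for this $g$.

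Let $y\in V$. Since $Q_y$ is simple, its support is connected. It is also complete and contained in $X_g$, so it lies in a fiber $\iota:C\hookrightarrow X_g$. Choose local parameters $t_1,\ldots,t_{n-1}$ at the corresponding point of $B$. They act on $Q_y$ by scalars, and hence by zero. The Koszul complex then shows that $\iota_*\iota^*Q_y$ is a direct sum of shifts of $Q_y$. Every object of $\cD^b(C)$ is a direct sum of shifted sheaves. By the Krull--Schmidt theorem, $Q_y$ is therefore a shift of a simple sheaf on $C$. Such a sheaf is a skyscraper sheaf or a vector bundle.

If a skyscraper sheaf occurs, Lemma~\ref{lem:graph} gives a birational map. It identifies the two Iitaka fibrations, and all the assertions follow, with $d'=1$.

Otherwise, a shift of $\cE|_{X\times V}$ is a flat family of simple bundles on fibers, of some rank $r$ and degree $d$. The functions on $B$ act on this family through functions on $V$. This defines a morphism $V\to B$, and the family is a vector bundle on $X_g\times_BV$. A simple bundle on a genus one curve is determined by its rank and its determinant; see Atiyah \cite{Atiyah}. Since $Q_y$ determines $y$, the determinant map $V\to\Pic^d(X_g/B)$ is injective, and hence birational. In particular, $Y\dashrightarrow B$ is a genus one fibration. It is the Iitaka fibration, because $\kappa(Y)=n-1$. This proves (a). It also proves (c), since $\Supp\cE$ contains $X_g\times_BV$.

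We have shown that $Y_K\simeq\Pic^d(X_K)$. Let $\delta$ be the order of $X_K$ as a torsor under its Jacobian. Let $r_0$ and $d_0$ be the rank and the degree of $L\cO_Y$ on $X_K$. Then $\delta$ divides $d_0$, and
$$1=\chi(\cO_Y,\cO_y)=\chi(L\cO_Y,Q_y)=\pm(r_0d-rd_0).$$
So $d$ has an inverse $d'$ modulo $\delta$. Since $\Pic^d$ multiplies the class of a torsor by $d$, this proves (b).
\end{proof}

For $i<j$, let $\beta_{ij}$ be the birational map from the base of $X_i$ to the base of $X_j$ given by Lemma~\ref{lem:elliptic}. We claim that $\beta_{1j}=\beta_{ij}\circ\beta_{1i}$ for $1<i<j$. Let $y\in X_1$ be general. By Theorem~\ref{thm:support}, the sheaf $\cO_y$ is the image of an object $Q'\in\cD^b(X_j)$. Let $Q$ be the image of $Q'$ in $\cD^b(X_i)$. By (a), a general point $y'$ of $\Supp Q$ is a general point of $X_i$. Since $\Hom^*(Q,\cO_{y'})\ne0$, the support of $Q'$ meets the support of the image of $\cO_{y'}$ under the right adjoint $\cD^b(X_i)\to\cD^b(X_j)$. Distinct general fibers of $X_j$ are disjoint, so the claim follows from (a).

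All the generic fibers $X_{i,K}$ are thus curves over one field $K$, compatibly with all the functors. By (b), each of them is isomorphic to some $\Pic^{d'}(X_{1,K})$. There are only finitely many such curves, since a genus one curve has finite order as a torsor. Passing to a subsequence, we may assume that the $X_{i,K}$ are all isomorphic over $K$. By (c) and Proposition~\ref{prop:birational}, the vectors $\mathbf b(X_i)$ strictly decrease. This is again impossible. \qed

\section{Remaining proofs}
\subsection*{Proof of Corollary~\ref{cor:CB}}
The composition of the two functors is a fully faithful endofunctor of $\cD^b(X)$. Apply Theorem~\ref{thm:chains} with every $\Phi_i$ equal to it. It follows that the composition is an equivalence. So the second functor is essentially surjective, and both functors are equivalences. \qed

\subsection*{Proof of Corollary~\ref{cor:minimal}}
For item (i), consider the varieties $X$ of general type with $\dim X=\dim Y$ whose derived category embeds in $\cD^b(Y)$. Choose one with $\mathbf b(X)$ minimal. By Theorem~\ref{thm:criterion}, it is categorically minimal and birational to $Y$.

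For item (ii), let $\Phi$ and $f$ be as in Theorem~\ref{thm:criterion}, and let $D\ge0$ be the divisor of $J_f$. The map $f$ is a morphism outside a subset of $X$ of codimension two, and $J_f^{-1}$ is regular there. So $D$ is exceptional over $X$. Since $\omega_Y$ is nef, $D\sim q^*K_Y-p^*K_X$ is nef over $X$. The negativity lemma \cite[Lemma~3.39]{KM} gives $D\le0$. Hence $f$ is a K-equivalence, and $\Phi$ is an equivalence. \qed

\end{document}
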